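\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\Zz{{\mathbb Z}}
\def\Rr{{\mathbb R}}
\def\Cc{{\mathbb C}}
\def\i{{\rm i}}
\def\e{{\rm e}}
\def\O{{\rm O}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\begin{document}

\title{On Borsuk--Ulam theorems, polygons and simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A polygon is used to give a short proof of the sharp Borsuk--Ulam theorem
of Adams, Bush and Frick for odd maps $S^1\to\Rr^{2k+1}$. The optimality
of their diameter bound $\pi-\pi/(2k+1)$ is read off from a single
coordinate of the closed path through the standard basis vectors and their
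negatives. Crabb's companion theorem for spheres of higher dimension is
proved without cohomology, by counting the ends of a $1$-manifold.
\end{abstract}
\maketitle

\section{Introduction}
Our purpose is to simplify the proof of the following theorem of Adams,
Bush and Frick, stated in the form given to it by Crabb. A map $f$ is
called {\it odd} if $f(-v)=-f(v)$ for all $v$. The unit sphere $S(V)$ of a
Euclidean space $V$ carries the angular metric
$d(u,v)=\arccos\langle u,v\rangle$. We fix an integer $k\geq 1$ and put
$\zeta=\e^{2\pi\i/(2k+1)}$.

\begin{thm}\label{main}
{\rm (\cite[Theorems 1 and 5]{ABF}, \cite[Theorem 1.1]{C}).}
For every continuous odd map $f:S(\Cc)\to\Rr^{2k+1}$, one can choose
$z\in S(\Cc)$ and signs $e_0,\ldots,e_{2k}$ so that the set
$X=\{e_i\zeta^iz\mid 0\leq i\leq 2k\}$ has $0$ in the convex hull of
$f(X)$. The diameter of this set is at most $\pi-\pi/(2k+1)$.

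The bound is sharp: for a suitable such $f$, no finite set $X$ of smaller
diameter has $0$ in the convex hull of $f(X)$.
\end{thm}

The same will be done, in Section 3, for the second principal result of
\cite{C}.

\begin{thm}\label{second}
{\rm (\cite[Theorem 1.2]{C}).}
Let $r\geq 0$ and $1\leq m\leq 2^r\leq n<2^{r+1}$ be integers. For every
continuous odd map $f:S(\Rr^n)\to\Rr^{m+n-1}$, some set
$X\subseteq S(\Rr^n)$ of at most $n+1\leq m+n$ points and of diameter at
most $\pi-\arccos(1/n)$ has $0$ in the convex hull of $f(X)$.

The bound is sharp: for a suitable such $f$, no finite set $X$ of smaller
diameter has $0$ in the convex hull of $f(X)$.
\end{thm}

Crabb reduced the first half of Theorem \ref{main} to a few lines, and we
keep his argument. Nearly all of the remaining work lies in the second
half. Both \cite{ABF} and \cite[Example 2.3]{C} take the symmetric moment
curve as the example. They reduce to $2k+1$ points, solve explicitly for
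the linear relation among their images, and then analyse the signs of the
coefficients. We use a polygonal curve instead, for which it is enough to
look at one well-chosen point of $X$ and one coordinate. The closest
earlier argument that we know is the covering bound of
\cite[Theorem 3]{ABF2}, where each coordinate likewise detects a pair of
opposite balls. That argument approaches the sharp bound through maps
depending on the radius of the balls. For the arcs used here it would give
only $\pi-2\pi/(2k+1)$; our choice of point removes the factor $2$.

The proof of Theorem \ref{second} in \cite{C} uses Stiefel--Whitney
classes, the cohomology of a projective bundle, and a computation in the
cohomology of a projective orthogonal group by Gysin sequences. We retain
its idea of rotating a regular simplex. The cohomology is replaced by a
$2\times2$ block matrix, borrowed from Pfister's theory of sums of
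$2^r$ squares \cite{P}, and by the parity argument of B\'ar\'any's proof
\cite{B} of the classical Borsuk--Ulam theorem.

Sections 2 and 3 contain the complete proofs of the two theorems. Section 4
and the Appendix recover two further properties of the original example
and are not needed for those proofs.

\section{The polygon}
Write $N=2k+1$. The first half of Theorem \ref{main} is the following
lemma.

\begin{lem}\label{exist}
{\rm (\cite[Lemmas 2.1 and 2.2]{C}).}
If $f:S(\Cc)\to\Rr^N$ is continuous and odd, then $0$ is a convex
combination of the vectors $f(e_i\zeta^iz)$, $0\leq i<N$, for some $z$ and
some signs $e_i$. The points $e_i\zeta^iz$ are within $\pi-\pi/N$ of one
another.
\end{lem}
\begin{proof}
As $N$ is odd, $\det(f(z),f(\zeta z),\ldots,f(\zeta^{N-1}z))$ is an odd
function of $z$, so it vanishes somewhere by the Intermediate Value
Theorem. At such a point there is a relation $\sum\mu_if(\zeta^iz)=0$ with
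$\sum|\mu_i|=1$. Writing $\mu_i=e_i|\mu_i|$, we get
$\sum|\mu_i|f(e_i\zeta^iz)=0$. The points $e_i\zeta^iz$ are vertices of a
regular $2N$-gon, and no two of them are opposite.
\end{proof}

For the second half, identify the circle with $\Rr/2N\Zz$ by
$t\mapsto\e^{\pi\i t/N}$. The antipode of $t$ is then $t+N$, and the angle
$\pi-\pi/N$ becomes the length $N-1$.

\begin{ex}\label{polygon}
Extend the standard basis $b_1,\ldots,b_N$ of $\Rr^N$ to a sequence
$(b_j)_{j\in\Zz}$ by the rule $b_{j+N}=-b_j$, and join the dots:
$$
f(j+u)=(1-u)b_j+ub_{j+1}\qquad (j\in\Zz,\ 0\leq u\leq 1).
$$
This is a continuous odd map $\Rr/2N\Zz\to\Rr^N$. If $X$ is finite and $0$
is in the convex hull of $f(X)$, then two points of $X$ are at least $N-1$
apart.
\end{ex}
\begin{proof}
The coordinate $\langle f(t),b_j\rangle$ is positive precisely on the open
arc $(j-1,j+1)$, and negative precisely on the opposite arc. Discarding
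points of weight zero, we may suppose that $\sum_{x\in X}\lambda_xf(x)=0$
with every $\lambda_x>0$.

Choose $x=j+u\in X$ whose fractional part $u\in[0,1)$ is least. Since
$\langle f(x),b_j\rangle>0$, some $y\in X$ has
$\langle f(y),b_j\rangle<0$. The antipode of $y$ is therefore represented
by a number $t\in(j-1,j+1)$. This number has the same fractional part as
$y$, which is at least $u$. Hence
$$
x-1=j-1+u\leq t<j+1\leq x+1.
$$
So $x$ is within $1$ of the antipode of $y$, and at least $N-1$ from $y$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\section{Parity methods}
Manifolds in this section are smooth but need not be connected. We use
three standard facts from \cite[Chapter 2, \S\S1--3]{GP}. First, if a
smooth map $Y\times\Lambda\to\Rr^l$ is a submersion, then $0$ is a regular
value of its restriction to $Y\times\{L\}$ for almost every $L\in\Lambda$.
Secondly, if $0$ is a regular value of a smooth map $W\to\Rr^l$ and of its
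restriction to $\partial W$, then the zero set $Z$ is a manifold of
codimension $l$ with boundary $Z\cap\partial W$. Thirdly, a compact
$1$-manifold has an even number of boundary points.

\begin{defn}
A {\it model} of $S(\Rr^p)$ is a closed $(p-1)$-manifold $M$ with a smooth
involution $x\mapsto-x$ and a smooth odd map $c:M\to S(\Rr^p)$ that
restricts to a diffeomorphism $c^{-1}(U)\to U$ for some non-empty open set
$U$.
\end{defn}

The involution is necessarily free, and the sphere is a model of itself.
The usual parity argument proves the Borsuk--Ulam theorem for any model.

\begin{lem}\label{zero}
{\rm (Compare \cite{B} and \cite[Theorem 1]{M}).}
If $M$ is a model of $S(\Rr^p)$, every continuous odd map
$F:M\to\Rr^{p-1}$ has a zero.
\end{lem}
\begin{proof}
Suppose that $F$ has none. Replacing $F$ by the odd part of a close smooth
approximation, we may take it to be smooth. Pick $u\in U$, and let $F_0$
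be $c$ followed by orthogonal projection onto $u^\perp\cong\Rr^{p-1}$.
Then $F_0$ has exactly two zeros $\pm x_0$, and both are non-degenerate.
For a linear map $L:\Rr^p\to\Rr^{p-1}$, define $H$ on $M\times[0,1]$ by
$$
H(x,t)=(1-t)F_0(x)+tF(x)+t(1-t)Lc(x).
$$
When $0<t<1$ the right-hand side is a submersion in the variable $L$,
because $c(x)\neq0$. So, for a suitable $L$, the zero set of $H$ is a
compact $1$-manifold with boundary $\{(\pm x_0,0)\}$. Its quotient by the
free involution $(x,t)\mapsto(-x,t)$ is a compact $1$-manifold with a
single boundary point, which is impossible.
\end{proof}

Models can be joined. Given models $(M_i,c_i)$ of $S(\Rr^{p_i})$,
$i=1,2$, consider the quadruples $(x,y,a,b)$ with $x\in M_1$, $y\in M_2$
and $(a,b)\in S(\Rr^2)$. Let $M_1\diamond M_2$ be the quotient by the free
action of $\Zz/2\times\Zz/2$ that identifies
$$
(x,y,a,b)\sim(-x,y,-a,b)\sim(x,-y,a,-b).
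$$
It is a closed manifold of dimension $p_1+p_2-1$. We put
$$
-[x,y,a,b]=[x,y,-a,-b],\qquad c[x,y,a,b]=(a\,c_1(x),\,b\,c_2(y)).
$$
This makes $M_1\diamond M_2$ a model of $S(\Rr^{p_1+p_2})$. Indeed, a point
with $ab\neq0$ has a unique representative with $a,b>0$. So over the open
set of points $(au_1,bu_2)$ with $a,b>0$ and $u_i\in U_i$, the map $c$ is
bijective, with smooth inverse
$(au_1,bu_2)\mapsto[c_1^{-1}(u_1),c_2^{-1}(u_2),a,b]$.

\begin{lem}\label{pfister}
If $q=2^r$, there is a model $M$ of $S(\Rr^q)$ with a continuous odd map
$g$ from $M$ to the orthogonal group $\O(\Rr^q)$.
\end{lem}
\begin{proof}
For $q=1$ take $M=\{\pm1\}=\O(\Rr)$. To pass from $q$ to $2q$, send
$[x,y,a,b]\in M\diamond M$ to Pfister's matrix
$$
\begin{pmatrix}aA&-bB\\ bB&aBA^{-1}B\end{pmatrix}
=\begin{pmatrix}A&0\\0&B\end{pmatrix}
\begin{pmatrix}aI&-bI\\ bI&aI\end{pmatrix}
\begin{pmatrix}I&0\\0&A^{-1}B\end{pmatrix},
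$$
where $A=g(x)$ and $B=g(y)$. The right-hand side is orthogonal. The
left-hand side is unchanged when $(A,a)$ or $(B,b)$ changes sign, so the
map is well defined, and it is odd in $(a,b)$.
\end{proof}

\begin{thm}\label{simplex}
{\rm (Compare \cite[Theorem 3.1]{C}).}
Let $n=q+s$, where $q=2^r$ and $0\leq s<q$. For every continuous odd map
$f:S(\Rr^n)\to\Rr^{n+q-1}$, there is a regular $n$-simplex inscribed in
$S(\Rr^n)$ at whose vertices the $n+1$ values of $f$ are linearly
dependent.
\end{thm}
\begin{proof}
Let $\Delta$ be the vertex set of an inscribed regular $n$-simplex.
Following \cite{C}, take a symmetry $\tau$ of $\Delta$ that transposes $s$
disjoint pairs of vertices and fixes the others. It is a product of $s$
reflections in mutually perpendicular hyperplanes, so in suitable
orthonormal coordinates $\tau=I\oplus(-I)$ on $\Rr^q\oplus\Rr^s$. With $M$
and $g$ as in Lemma \ref{pfister}, put $\Delta(x)=(g(x)\oplus I)\Delta$ for
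$x\in M$. Since $g(-x)\oplus I=-(g(x)\oplus I)\tau$, we have
$\Delta(-x)=-\Delta(x)$.

Now define $F:M\diamond S(\Rr^n)\to\Rr^{n+q-1}$ by
$$
F[x,w,a,b]=\sum_{v\in\Delta(x)}\bigl(a+b\langle w,v\rangle\bigr)f(v).
$$
Changing the sign of $(w,b)$ has no effect. Changing the sign of $(x,a)$
replaces each $v$ by $-v$ and negates both factors of each term. So $F$ is
well defined, continuous and odd. Its domain is a model of
$S(\Rr^{n+q})$, and Lemma \ref{zero} supplies a zero. The coefficients of
the resulting relation are the values of a non-zero affine function at the
vertices of an $n$-simplex, so they do not all vanish.
\end{proof}

Sharpness comes from the spherical form of Jung's theorem.

\begin{lem}\label{jung}
{\rm (Compare \cite[Lemma 3.2]{C}).}
If $0$ is in the convex hull of $X\subseteq S(\Rr^n)$, then two points of
$X$ have inner product at most $-1/n$.
\end{lem}
\begin{proof}
By Carath\'eodory's theorem, $\sum_{i=0}^l\lambda_iw_i=0$ for some
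$l\leq n$, $w_i\in X$ and $\lambda_0\geq\cdots\geq\lambda_l>0$. Then
$\sum_{i=1}^l\lambda_i\langle w_0,w_i\rangle=-\lambda_0$. One of these $l$
terms is at most $-\lambda_0/n\leq-\lambda_i/n$, where $i$ is its index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Regard $\Rr^{m+n-1}$ as a subspace of $\Rr^{n+2^r-1}$. Theorem
\ref{simplex} gives a relation $\sum\mu_if(v_i)=0$, with $\sum|\mu_i|=1$,
at the vertices $v_0,\ldots,v_n$ of an inscribed regular simplex. Write
$\mu_i=e_i|\mu_i|$ and take $X=\{e_iv_i\}$, so that $0$ is in the convex
hull of $f(X)$. As $\langle v_i,v_j\rangle=-1/n$ for $i\neq j$, all inner
products in $X$ are at least $-1/n$. This is the required bound on the
diameter. By Lemma \ref{jung}, the inclusion
$S(\Rr^n)\subseteq\Rr^{m+n-1}$ shows that it is sharp.
\end{proof}

\begin{rem}
The manifold $M\diamond S(\Rr^n)$ is a smooth substitute for the join of
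the sphere with the space of inscribed regular simplices, which occurs in
\cite[Theorem 5.4]{AAF} and \cite{LMW}. One cannot in general replace $M$
by the sphere itself. By \cite[Theorem B]{LMW}, there is no continuous odd
map from $S(\Rr^q)$ to that space of simplices once $q\geq16$.
\end{rem}

\section{Conclusion}
The moment curve lies in $\Rr^{2k}$, one dimension lower than Theorem
\ref{main} demands. A projection of the polygon achieves this too, so the
exact values in \cite[Theorem 4.2(ii), (iii)]{C} all follow from the
methods above.

\begin{defn}
Let $\rho(n,p)$ be the infimum of the numbers $\rho$ such that every
continuous odd map $f:S(\Rr^n)\to\Rr^p$ has $0$ in the convex hull of
$f(X)$ for some finite set $X$ of diameter at most $\rho$.
\end{defn}

\begin{cor}
{\rm (i).} $\rho(2,2k)=\rho(2,2k+1)=\pi-\pi/(2k+1)$ for $k\geq1$.

\noindent
{\rm (ii).} $\rho(n,p)=\pi-\arccos(1/n)$ if $2^r\leq n\leq p<n+2^r$.
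\end{cor}
\begin{proof}
In view of Theorems \ref{main} and \ref{second}, only the lower bound for
$\rho(2,2k)$ is needed. In the notation of Example \ref{polygon}, let
$\beta=\sum_{j=1}^N(-1)^jb_j$. As $N$ is odd,
$\langle\beta,b_j\rangle=(-1)^j$ for every $j\in\Zz$. Compose $f$ with the
projection $\Rr^N\to\Rr^N/\Rr\beta\cong\Rr^{2k}$, and suppose that a convex
combination of $f(X)$ equals $\kappa\beta$. We must find two points of $X$
at least $N-1$ apart.

If $\kappa=0$, Example \ref{polygon} does this. Otherwise $X$ meets the arc
$(j-1,j+1)$ for every $j$ with $(-1)^j\kappa>0$. Among the points
$x=j+u\in X$ with $j$ of this parity and $|u|<1$, choose one with $u$
least. Since $j+N-1$ has the same parity, $X$ contains a point
$y=j+N-1+u'$ with $u\leq u'<1$. Then $N-1\leq y-x<N+1$.
\end{proof}

\appendix
\section{On the symmetric moment curve}
The original example can also be treated without solving any linear
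equations. The method is the classical one of matching sign changes by a
product of sines, familiar from the Sturm--Hurwitz theorem.

\begin{prop}
{\rm (\cite[Theorem 5]{ABF}).}
Let
$$
\gamma(\e^{\i t})=(\cos t,\sin t,\cos3t,\sin3t,\ldots,
\cos(2k-1)t,\sin(2k-1)t).
$$
If a finite set $X\subseteq S(\Cc)$ has diameter less than
$\pi-\pi/(2k+1)$, then $0$ is not in the convex hull of $\gamma(X)$.
\end{prop}
\begin{proof}
We find a linear combination of the coordinates of $\gamma$ that is
positive on $X$. Their span is invariant under rotation, so we may assume
that $1\in X$. Let $0=t_0<\cdots<t_h=\pi$ be the arguments in $[0,\pi]$ of
the points of $X\cup-X$, and let $e_j$ be the unique sign with
$e_j\e^{\i t_j}\in X$. Since $e_0=1$ and $e_h=-1$, the number $l$ of
indices $j$ with $e_{j-1}\neq e_j$ is odd. For each of these indices the
diameter bound gives $t_j-t_{j-1}>\pi/(2k+1)$. Hence $l<2k+1$, and so
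$l\leq2k-1$.

Choose points $s_1,\ldots,s_l$, one in each of the corresponding intervals
$(t_{j-1},t_j)$, and put $\psi(t)=\prod_i\sin(s_i-t)$. This product
involves only odd frequencies up to $l$, so it is in the span of the
coordinates. It has sign $e_j$ at $t_j$, and $\psi(t+\pi)=-\psi(t)$. It is
therefore positive on $X$.
\end{proof}

\end{document}
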